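# Sublinear parallel decoding of hidden Markov models and grammars via local dependence tests

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many rounds of parallel unmasking are needed to generate a string of length $n$ with total Kullback–Leibler error $\varepsilon$, when the tokens of a round are drawn independently and never revised. For hidden Markov models, the standard masked diffusion sampler is known to need linearly many rounds. We show that the optimal worst-case number of rounds for $k$ hidden states is $\Theta(\min\{n,\sqrt{n\log k/\varepsilon}\})$, with no mixing or positivity assumption. We then prove that $\sqrt{n/\varepsilon}$ rounds suffice, up to logarithmic factors, for every probabilistic context-free grammar, and more generally for binary grammars of bounded fan-out. Here the decoder must react to what it has generated: for a grammar of palindromes, every fixed schedule needs $\Omega(n/\log n)$ rounds. Our decoder tests pairs of blocks for conditional dependence and keeps dependent blocks in different rounds. The main step is to show that, in a suitable random order, strong dependence becomes visible one phase before it can cause an error.

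## 1 Introduction

A masked diffusion model generates a string by filling in several blank positions at a time. Each position is drawn from its conditional distribution given the text so far, independently of the others in its round. This independence is the source of the speedup over left-to-right generation. It also causes error, even when the conditional distributions are exact. The basic problem is to determine how few rounds suffice for the whole string to have nearly the right distribution.

Feng et al. (2025) asked whether such models have an advantage over sequential generation on hidden Markov models (HMMs). They showed that the standard sampler needs $\Omega(n)$ rounds merely to output a valid string. That sampler chooses positions independently at random, so the result leaves open what a better choice can achieve. Wen et al. (2026) call the optimal number of rounds the *serial depth* and compute it for several particular distributions. To our knowledge, no sublinear bound was known for all HMMs, or for probabilistic context-free grammars.

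In this paper, we show that the worst-case exponent is $1/2$ for both classes.

### 1.1 Contributions

1. *Hidden Markov models* (Theorem 3.2). We determine the worst-case serial depth up to a universal constant, jointly in the length, the number of states and the error. The upper bound uses a random schedule that does not look at the generated values or at the model's parameters.
2. *Necessity of adaptivity* (Proposition 4.1). For one fixed context-free grammar on two letters, every fixed schedule needs $\Omega(n/\log n)$ rounds.
3. *Local dependence tests* (Proposition 4.2). We give tests on the revealed tokens that flag a sparse graph of blocks, yet catch every pair of blocks that is about to become strongly dependent.
4. *Sampling grammars* (Algorithm 1, Theorem 5.1). Every binary grammar of polynomial size and bounded fan-out has serial depth $\widetilde O(\sqrt{n/\varepsilon})$. The grammar may be ambiguous and its weights are arbitrary.

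### 1.2 Related work

The error of an unmasking rule is a sum of conditional total correlations (Ben-Hamu et al., 2025; Wen et al., 2026). For uniformly random orders, Li and Cai (2025), Chen et al. (2025) and Lavenant and Zanella (2025) bound it through global measures of dependence, such as total correlation and dual total correlation. Wu and Cai (2026) use the latter for mixtures of hidden Markov trees. Both measures can be linear in $n$, even for a string made of repeated pairs of bits.

Faster schedules are known when revealed tokens separate the string, exactly or approximately. This covers finite-order Markov chains and mixing sources (Luxembourg et al., 2025; Bansal et al., 2026; Wen et al., 2026; Sheriff, 2026). In a general HMM the separators are hidden, and in a grammar even their locations are hidden. The closest work is that of Wen et al. (2026). Among other results, they prove that independent one-hot blocks have depth $\Theta(\sqrt n)$. Our lower bound for HMMs extends their example.

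Other work changes the sampling model. With speculation and rejection, every distribution can be sampled in $\widetilde O(\sqrt n)$ rounds of parallel queries (Anari et al., 2025). Scratch tokens and revision (Jiang et al., 2025), or direct sampling of automaton states (Dang and Ermon, 2026), also reduce depth. None of these operations is available here, and without them some distributions have linear depth (Wen et al., 2026).

Conditional information tests have been used to form layers of independent variables in structure learning (Gao and Aragam, 2021), and independence tests have been used in parallel decoding (Azangulov et al., 2025). Our random order is the noise of the binary tree mechanism from differential privacy (Dwork et al., 2010; Chan et al., 2011). We also use standard tree balancing (Brent, 1974) and the coloring of intersection graphs of subtrees (Gavril, 1974).

## 2 Preliminaries

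**Notation.** Let $X\sim P$ on $\Sigma^n$, where $n\ge2$ and $q=|\Sigma|\ge2$. Logarithms are natural unless a base is shown. For $U\subset[n]$, write $P(X_U)$ for the marginal probability of the realized substring. For disjoint sets, the pointwise conditional information is

$$\iota(U_1;U_2\mid U_3)=\log\frac{P(X_{U_1\cup U_2\cup U_3})\,P(X_{U_3})}{P(X_{U_1\cup U_3})\,P(X_{U_2\cup U_3})}.$$

Its mean is $I(X_{U_1};X_{U_2}\mid X_{U_3})$. It obeys the chain rule and vanishes if $U_1$ or $U_2$ is empty. Total correlation is $\mathrm{TC}(X_S)=\sum_{i\in S}H(X_i)-H(X_S)$.

Given $m\le n$, the *blocks* are the $B=\lceil n/m\rceil$ consecutive intervals of length $m$ that partition $[n]$, the last possibly shorter.

**Unmasking rules.** In round $j$, a rule sees the revealed set $C_j$ and its values, and selects a set $S_j$ of unrevealed positions. Each $i\in S_j$ is drawn independently from $P(X_i=\cdot\mid X_{C_j}=x_{C_j})$. After a history of probability zero, an arbitrary fixed law is used. Let $Q$ be the output law. For a deterministic rule, comparing the two product formulas for $P(x)$ and $Q(x)$ gives the identity of Ben-Hamu et al. (2025) and Wen et al. (2026):

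$$\mathrm{KL}(P\,\|\,Q)=\mathbb E_{x\sim P}\sum_j \mathrm{TC}(X_{S_j}\mid X_{C_j}=x_{C_j}).\tag{1}$$

We call this quantity the *error*. Among deterministic rules with error at most $\varepsilon$, let $D_\varepsilon(P)$ be the least mean number of rounds under $P$, and let $\overline D_\varepsilon(P)$ be the least maximum number of rounds. Thus $D_\varepsilon\le\overline D_\varepsilon\le n$. A *fixed schedule* is a rule whose sets do not depend on the values.

Our rules use a random seed, and we bound the error averaged over the seed. Some seed then gives a deterministic rule with the same bound. By convexity, the bound also holds for the output of the randomized rule. Error $\varepsilon$ implies that the output lies in the support of $P$ with probability at least $e^{-\varepsilon}$.

**Hidden Markov models and grammars.** A $k$-state HMM may have transition and emission laws that depend on the position. For grammars we use the following normal form.

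**Definition 1.** An *$(f,s)$-grammar* has at most $s$ symbols. Each symbol $g$ has a nonempty *scope* $\sigma(g)\subset[n]$ that is a union of at most $f$ intervals. The start symbol has scope $[n]$. A symbol with scope $\{i\}$ has a law for emitting $X_i$. Every other symbol has a law on pairs of symbols whose scopes partition its own.

Expanding symbols independently produces a binary parse tree $\mathcal T$ and a string $X$. We identify the nodes of $\mathcal T$ with their symbols. Section 5.3 puts the usual grammars in this form.

## 3 Hidden Markov models

### 3.1 Staggered blocks

Let $Z_1,\dots,Z_B$ be disjoint sets of at most $m$ unrevealed positions each. Write $Z_{-b}$ for the union of the sets other than $Z_b$. Draw independent offsets $o_b$, uniform on $\{0,\dots,m-1\}$. The *staggered schedule* reveals the $a$th element of $Z_b$ in round $a+o_b$, and takes at most $2m-1$ rounds.

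**Lemma 3.1.** *For any distribution, the contribution of these rounds to (1), averaged over the offsets, is at most*

$$\frac1m\sum_b I(X_{Z_b};X_{Z_{-b}}),$$

*where the information is conditional on the values revealed before the schedule starts.*

Dependence causes an error only between tokens revealed simultaneously. The random offsets ensure that we pay for only a $1/m$ fraction of it.

### 3.2 Matching bounds

**Theorem 3.2.** *Let $k\ge3$ and $0<\varepsilon\le n$. There is a universal $c>0$ such that:*

*(a) Every $k$-state HMM satisfies $\overline D_\varepsilon\le 4\sqrt{n\log k/\varepsilon}+1$.*

*(b) Some $k$-state HMM satisfies $D_\varepsilon\ge c\min\{n,\sqrt{n\log k/\varepsilon}\}$.*

*(c) For some $k$-state HMM, every randomized rule that always uses at most $c\min\{n,\sqrt{n\log k}\}$ rounds outputs a string outside the support with probability greater than $1/2$.*

*The examples in (b) and (c) use at most $k$ letters, and two letters when $k=3$.*

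The proofs are in Appendix A. Part (a) shows that the linear bound of Feng et al. (2025) is a property of their sampler. Part (c) shows that, for their criterion of valid output, the optimal order is $\sqrt n$.

## 4 Local dependence tests

In a grammar, two distant blocks may share linearly much information, and which blocks do so depends on the parse tree. A fixed schedule cannot avoid this.

**Proposition 4.1.** *Let $n$ be odd. Let $P$ be the law of the string of a uniformly random length-$n$ derivation in the grammar*

$$S\to A\mid AA,\qquad A\to aAa\mid aa\mid a\qquad(a\in\Sigma).$$

*Every fixed schedule with error at most $\varepsilon$ uses at least $n\big/\big(1+2(\varepsilon+\log n)/\log q\big)$ rounds.*

The proof is in Appendix B. To do better, we reveal the string in phases and use each phase to predict the dependence in the next. Fix $f$ and $s$, and set

$$\lambda=1+\lceil\log_2n\rceil,\qquad T=24f\lambda^2,\qquad N=(2T+3)(5n)^{16f+1},$$

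$$\Lambda=2\log(8s^2Nnq),\qquad K=\lceil4\log(8\lambda Nnq)\rceil,\qquad\Theta=80\lambda K\Lambda.$$

With $\ell=\log(nsq)$, we have $\Lambda,K=O(f\ell)$ and $\Theta=O(f^2\ell^2\lambda)$.

**The clock.** For each dyadic subinterval $I$ of $[2^{\lambda-1}]$, draw an independent integer $\eta_I$ with $\Pr(\eta_I=z)\propto e^{-|z|/(4f\lambda)}$. Position $i\in[n]$ is assigned to phase

$$\tau_i=\sum_{I\ni i}\eta_I .$$

The useful property is that moving a few intervals one phase earlier changes the probability of $\tau$ by only a constant factor.

**Probes.** A *probe* is a map $\varphi:[n]\to\{0,1,2,3,4\}$. Its *order* is the number of $i$ with $\varphi(i)\ne\varphi(i+1)$. Its value in phase $t$ is $J_t(\varphi)=\iota(U_1;U_2\mid U_3)$, where

$$U_a=\{i:\varphi(i)=a,\ \tau_i=t\}\quad(a=1,2),$$

$$U_3=\{i:\varphi(i)=3,\ \tau_i=t\}\cup\{i:\varphi(i)\ne0,\ \tau_i<t\}.$$

A probe *joins* two distinct blocks if one contains $\varphi^{-1}(1)$ and the other contains $\varphi^{-1}(2)$.

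Two blocks *conflict in phase $t$* if they are joined by a probe $\varphi$ of order at most $12f$ with $J_{t-1}(\varphi)>4\Lambda$. This test uses only tokens from phases before $t$.

**Proposition 4.2.** *Let $X$ be generated by an $(f,s)$-grammar, and let $\tau$ be independent of $(\mathcal T,X)$. With probability at least $1-1/(nq)$, the following hold for all $|t|\le T$.*

*(a) Every nonempty subgraph of the conflict graph of phase $t$ has a vertex of degree less than $3f$.*

*(b) If two blocks do not conflict in phase $t$, then $J_t(\varphi)\le\Theta$ for every probe of order at most $8f$ that joins them.*

The idea behind (b) is that a large amount of information must be spread over many disjoint parts of the parse tree. The clock is very likely to run ahead on one of them, and the test then detects that part. The proof is in Appendix C.

## 5 Sampling grammars

### 5.1 Algorithm

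> **Algorithm 1: Test, color and stagger**
>
> **Input:** the conditional marginals of $P$, and $f,s,m$.
>
> 1. Draw the clock $\tau$ conditioned on $\max_i|\tau_i|\le T$. Draw an offset for each block.
> 2. For $t=-T,\dots,T$:
>    1. Compute the conflict graph of phase $t$.
>    2. Color it with $3f$ colors, by repeatedly removing the first vertex of degree less than $3f$ and coloring greedily in reverse order. If this fails, or the history has probability zero, give every block color 1.
>    3. For $c=1,\dots,3f$, run the staggered schedule on the sets $Z_b=\{i\in b:\tau_i=t\}$, where $b$ ranges over blocks of color $c$.

The algorithm does not need the grammar or a parse. By the chain rule, the tests of a phase can be computed from $n^{O(f)}$ conditional marginals, all evaluated in parallel. These evaluations serve only to choose positions, so they are not counted in the serial depth.

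### 5.2 Main guarantee

**Theorem 5.1.** *If $P$ is generated by an $(f,s)$-grammar and $0<\varepsilon\le n$, then*

$$\overline D_\varepsilon(P)\le C f^5(\log n)^{7/2}\log(nsq)\,\sqrt{n/\varepsilon},$$

*where $C$ is universal. Whenever the right side is less than $n$, Algorithm 1 attains this bound for a suitable $m$.*

The proof is in Appendix D. Combined with Proposition 4.1, the theorem gives a polynomial gap between adaptive rules and fixed schedules on a single binary grammar: $\widetilde O(\sqrt n)$ rounds against $\Omega(n/\log n)$.

### 5.3 Application to context-free and mildly context-sensitive grammars

Take a nonnegatively weighted context-free grammar in Chomsky normal form with $k$ nonterminals, conditioned on length $n$. Use as symbols the pairs $(A,I)$, where $I$ is an interval and the total weight $W(A,I)$ of derivations of $I$ from $A$ is positive. Expand $(A,I)$ into $(A',I'),(A'',I'')$, with $I'$ preceding $I''$, with probability

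$$w(A\to A'A'')\,W(A',I')\,W(A'',I'')/W(A,I),$$

and normalize emissions likewise. This is a $(1,kn^2)$-grammar for the same law.

The same construction applies to binary linear context-free rewriting systems of fan-out $f$ with nonempty components (Vijay-Shanker et al., 1987). A symbol now records a nonterminal and a tuple of at most $f$ intervals, so $s\le kn^{2f}$.

**Corollary 5.2.** *For fixed $f$, and $k,q$ polynomial in $n$, all these distributions have serial depth $O(\sqrt{n/\varepsilon}\,\log^{9/2}n)$.*

The exponent $1/2$ is optimal already for context-free grammars with $O(\log n)$ nonterminals. When $n$ and $m=2^j$ are powers of two, the binary example in Appendix A is generated by the rules

$$E_i\to E_{i-1}E_{i-1},\qquad O_i\to O_{i-1}E_{i-1}\mid E_{i-1}O_{i-1},\qquad S\to O_jS\mid O_j,$$

with $E_0\to0$, $O_0\to1$ and unit weights.

## 6 Conclusion

Hidden Markov models and grammars of bounded fan-out can be generated in about $\sqrt n$ rounds of irrevocable, independent unmasking, and this is optimal in the worst case. For grammars the decoder must adapt, and local information tests are enough. Our results assume exact conditional marginals. It remains to find the right logarithmic factors in Theorem 5.1, and the worst-case exponent for a grammar that does not grow with $n$. We also do not know whether the theorem extends to probabilistic circuits with arbitrary scopes.

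## Appendix A. Proofs for Section 3

### A.1 Proof of Lemma 3.1

We suppress the initial conditioning. By the chain rule, the total correlation of a round is at most the sum, over its tokens, of the information between that token and the rest of the round, given the earlier rounds.

Fix $b$ and all offsets except $o_b$. Let $Y_1,Y_2,\dots$ be the tokens of $Z_b$, and let $O_j$ be the tokens of $Z_{-b}$ revealed in round $j$. Put

$$M_{a,j}=I(Y_a;O_j\mid Y_{<a},O_{<j})\ge0 .$$

Two applications of the chain rule give $\sum_{a,j}M_{a,j}=I(X_{Z_b};X_{Z_{-b}})$. The tokens of $Z_b$ contribute $\sum_aM_{a,a+o_b}$ to the bound above. The $m$ values of $o_b$ select disjoint diagonals of $M$, so the mean contribution is at most $I(X_{Z_b};X_{Z_{-b}})/m$. Sum over $b$. ∎

### A.2 Proof of Theorem 3.2

**(a)** Let $m=\lceil2\sqrt{n\log k/\varepsilon}\rceil$. If $m>n$, reveal one position per round. Otherwise run the staggered schedule on the blocks. A block is independent of the rest of the string given the hidden states at its two ends, so their mutual information is at most $2\log k$. By Lemma 3.1, the mean error is at most $2B\log k/m\le4n\log k/m^2\le\varepsilon$.

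**The example.** Let $r=\lfloor\log_3k\rfloor$ and $\Sigma=\{0,1\}^r$. Take $B'=\lfloor n/m\rfloor\ge n/(2m)$ full blocks and fill the remaining positions with zeros. Each full block consists of $r$ binary *tracks*. Each track has a single 1, at a uniform position, independently of all other tracks. This is an HMM with $3^r$ states, recording for each track whether we are before, at or after its 1.

Given any history of positive probability, the tracks remain independent. Call a track *live* if its 1 is unrevealed. Suppose that a round selects $a\ge2$ of the $u\le m$ unrevealed positions of its block. The sampler then draws at least two 1s on this track with probability

$$p\ge\binom a2u^{-2}(1-1/u)^{a-2}\ge\frac{a-1}{em^2}.\tag{2}$$

For $a\le1$ we have $p=0$, and the final bound still holds. Let $\nu$ be the number of positions of the block revealed up to and including the round that reveals the track's 1. If the rule uses $R$ rounds, the sum of $p$ over the track's live rounds is at least

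$$(\nu-R)/(em^2).\tag{3}$$

**(b)** Two 1s on a track are impossible under $P$, so a live track contributes at least $-\log(1-p)\ge p$ to the total correlation of the round.

Fix the other tracks. As long as this track shows only zeros, the rule visits its block in a fixed order, with ties broken by position. The rank of the 1 in this order is uniform, so $\mathbb E\nu\ge m/2$. If $\mathbb ER\le m/4$, then (1) and (3) show that the error is at least

$$\frac{rB'}{4em}\ge\frac{rn}{8em^2}.$$

This exceeds $\varepsilon$ whenever $m\le\sqrt{rn/(22\varepsilon)}$. Take the largest such $m\le n$ to get $D_\varepsilon\ge m/4$. If there is no such $m\ge1$, the claim follows from $D_\varepsilon\ge1$.

**(c)** Take $m=\min\{n,\lfloor\sqrt{rn/440}\rfloor\}$ and suppose $R\le m/40$. We may assume $m\ge1$ by choosing $c$ small. Fix the seed, and stop the sampler if its history becomes impossible under $P$.

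Let $p_j$ be the sum of $p$ over live tracks in round $j$. Given the past, the history remains possible with probability at most $e^{-p_j}$. Hence the indicator that it is still possible, multiplied by $\exp(\sum_{i\le j}p_i)$, is a supermartingale. It follows that

$$\Pr\Big(\text{the output is in the support and }\sum_jp_j\ge1\Big)\le 1/e .$$

Call a track *early* if it receives a 1 in a round that ends with at most $m/20$ positions of its block revealed. In such rounds each draw is 1 with probability at most $20/(19m)$, so a track is early with probability at most $1/19$. By Markov's inequality, at least half of the tracks are early with probability at most $2/19$.

If fewer than half are early and the output is in the support, then (3) gives $\sum_jp_j\ge rB'/(80em)\ge1$. The output is therefore in the support with probability at most $2/19+1/e<1/2$. ∎

## Appendix B. Proof of Proposition 4.1

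Let $z\in[n]$ be the position where the last palindrome starts. Since $n$ is odd, each $z$ has $q^{(n+1)/2}$ derivations. So $z$ is uniform, and given $z$ the string is uniform subject to $X_i=X_j$ whenever $i+j\equiv z\pmod n$. Each pair $i\ne j$ is matched for exactly one $z$.

Consider a fixed schedule $S_1,\dots,S_R$. Its error is $\sum_j\sum_{i\in S_j}H(X_i\mid X_{C_j})-H(X)$. Conditioning reduces entropy, and $H(X)\le H(X\mid z)+\log n$. Given $z$, each matched pair revealed in a single round contributes $\log q$. Thus the error is at least

$$\frac{\log q}{n}\sum_j\binom{|S_j|}2-\log n\ \ge\ \frac{\log q}2\Big(\frac nR-1\Big)-\log n .$$

Rearranging gives the claim. ∎

## Appendix C. Proof of Proposition 4.2

### C.1 Cutting the parse tree

**Lemma C.1.** *Let $G$ be a set of symbols that contains the start symbol and has $\Pr(G\subset\mathcal T)>0$. For $u\in G$, let $V_u$ be $\sigma(u)$ minus the scopes of the members of $G$ strictly below $u$. Given $G\subset\mathcal T$, the substrings $X_{V_u}$ are independent. The law of $X_{V_u}$ depends only on $u$ and the maximal members of $G$ below it.*

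*Proof.* A derivation containing $G$ is the same as a tuple of fragments, one for each $u\in G$, rooted at $u$ and stopped at the maximal members of $G$ below $u$. Its probability is the product of the weights of these fragments. ∎

There are at most $N$ pairs $(t,\varphi)$ with $|t|\le T+1$ and $\varphi$ of order at most $16f$. Each value $J_t(\varphi)$ involves the marginals of four sets. Let $\mathcal U$ be the family of all these sets. It depends only on $\tau$ and contains the empty set. Define the event

$$\Omega_1:\qquad \Pr(g,g'\in\mathcal T\mid X_U)\ge e^{-\Lambda/2}\quad\text{for all }U\in\mathcal U\text{ and all nodes }g,g'\text{ of the realized tree.}$$

Here $g=g'$ is allowed, and the conditional probability is computed with $g,g',U$ held fixed.

For any event $E$, the probability that $E$ occurs while $\Pr(E\mid X_U)<\delta$ is at most $\delta$. Hence

$$\Pr(\Omega_1^c)\le4Ns^2e^{-\Lambda/2}=\frac1{2nq}.$$

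Write $\varphi|V$ for the probe that equals $\varphi$ on $V$ and $0$ elsewhere.

**Lemma C.2.** *On $\Omega_1$, for every node $v$, every $|t|\le T+1$ and every probe of order at most $14f$,*

$$J_t(\varphi)\le J_t(\varphi|\sigma(v))+J_t(\varphi|\sigma(v)^c)+4\Lambda .$$

*Proof.* Let $U$ be one of the four sets in $J_t(\varphi)$. Put $U'=U\cap\sigma(v)$ and $U''=U\setminus\sigma(v)$. Restriction to $\sigma(v)$ or its complement increases the order by at most $2f$, so $U,U',U''\in\mathcal U$. Given $E=\{v\in\mathcal T\}$, the substrings on $U'$ and $U''$ are independent. Bayes' rule gives

$$\frac{P(X_U)}{P(X_{U'})P(X_{U''})}=\frac{\Pr(E\mid X_{U'})\Pr(E\mid X_{U''})}{\Pr(E)\Pr(E\mid X_U)}\in[e^{-\Lambda},e^{\Lambda}].$$

Apply this to each of the four sets. ∎

### C.2 The conflict graph is sparse

Let $\mathcal T_b$ be the smallest subtree of $\mathcal T$ that connects the leaves of block $b$.

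Suppose $\mathcal T_b$ and $\mathcal T_{b'}$ are disjoint. Then some scope $\sigma(v)$ contains one block and misses the other. For a probe joining these blocks, both restricted values in Lemma C.2 are zero. Thus, on $\Omega_1$, conflicting blocks have intersecting subtrees.

The edge above a node $v$ lies in $\mathcal T_b$ only if $\sigma(v)$ *splits* $b$, that is, contains some but not all of it. A scope splits at most $2f$ blocks. A subtree through an internal node uses at least two of the at most three edges there, and a leaf lies in just one subtree. So every node lies in at most $3f$ subtrees.

In any family of these subtrees, choose one whose top node is deepest. Every member of the family that meets it contains that top node. It therefore meets fewer than $3f$ others. This proves (a) on $\Omega_1$.

### C.3 The clock

A *piece* of $\mathcal T$ is a set $\sigma(u)$, or a set $\sigma(u)\setminus\sigma(w)$ with $w$ below $u$. A piece is a union of at most $2f$ intervals, and hence a disjoint union of at most $4f\lambda$ dyadic intervals.

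Subtracting 1 from $\eta_I$ on these dyadic intervals is an injective map that reduces probability by at most a factor $e$. Thus, for every piece $V$ and every $y\in\mathbb Z^n$,

$$\Pr(\tau=y-\mathbf 1_V)\ge e^{-1}\Pr(\tau=y).\tag{4}$$

Summing a geometric series gives $\mathbb E e^{|\eta_I|/(8f\lambda)}\le4$. Each $\tau_i$ is a sum of $\lambda$ terms, so

$$\Pr\big(\max_i|\tau_i|>T\big)\le n4^\lambda e^{-3\lambda}\le(8/e^3)^\lambda\le1/2.\tag{5}$$

Given a probe $\varphi$, call $V$ *heavy at $t$* if $J_t(\varphi|V)>4\Lambda$.

**Lemma C.3.** *Fix $\mathcal T,X,\varphi,t$ and a family of disjoint pieces. The probability over $\tau$ that at least $K$ of them are heavy at $t$, while none is heavy at $t-1$, is at most $(1+1/e)^{-K}$.*

*Proof.* Let $\mathcal B$ be the set of such clocks. For $y\in\mathcal B$ and a subfamily $\mathcal A$ of its pieces that are heavy at $t$, let $y^{\mathcal A}$ be obtained by subtracting 1 from $y$ on those pieces.

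The value $J_t(\varphi|V)$ depends on the clock only inside $V$, and subtracting 1 there turns $J_t$ into $J_{t-1}$. So the pieces that are heavy at $t-1$ under $y^{\mathcal A}$ are exactly those in $\mathcal A$. We can therefore recover $\mathcal A$, and then $y$, from $y^{\mathcal A}$. By injectivity and (4),

$$1\ge\sum_{y\in\mathcal B}\sum_{\mathcal A}e^{-|\mathcal A|}\Pr(\tau=y)\ge(1+1/e)^K\Pr(\tau\in\mathcal B).\qquad∎$$

### C.4 Dependence is detected one phase early

We build a hierarchy of pieces that depends only on $\mathcal T$. Start from $[n]$, and split each piece with more than one element as follows, discarding empty parts.

- For a piece $\sigma(u)$, choose a descendant $v$ that has between one third and two thirds of its leaves. Split into $\sigma(v)$ and $\sigma(u)\setminus\sigma(v)$.
- For a piece $\sigma(u)\setminus\sigma(w)$, let $u=v_0,\dots,v_h=w$ be the path from $u$ to $w$, and let $v_j'$ be the sibling of $v_j$. Choose $j$ so that $\sigma(u)\setminus\sigma(v_{j-1})$ and $\sigma(v_j)\setminus\sigma(w)$ each contain at most half of the piece. Split into these two sets and $\sigma(v_j')$.

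Every two levels reduce the size by a factor of at least $3/2$. So at most $4\lambda$ levels contain a piece with more than one element.

Let $\varphi$ have order at most $8f$. Its restriction to a piece has order at most $12f$. Each split consists of at most two cuts along scopes. On $\Omega_1$, Lemma C.2 therefore gives

$$J_t(\varphi|V)\le8\Lambda+\sum_{V'\text{ child of }V}J_t(\varphi|V').\tag{6}$$

Let $\Omega_2$ be the event that the exception in Lemma C.3 occurs for no such $\varphi$, no $|t|\le T$, and none of these levels. Since $\log(1+1/e)>1/4$,

$$\Pr(\Omega_2^c)\le4\lambda Ne^{-K/4}\le\frac1{2nq}.$$

Work on $\Omega_1\cap\Omega_2$, and suppose that $J_t(\varphi)>\Theta$. Then $[n]$ is heavy at $t$. Expand it by (6), and continue expanding heavy pieces until none remains. This process ends, because a singleton has value zero.

If $L$ pieces were expanded, at most $3L$ unexpanded pieces remain, each with value at most $4\Lambda$. Thus $J_t(\varphi)\le20\Lambda L$, and so $L>4\lambda K$. Some level consequently has at least $K$ pieces that are heavy at $t$. By $\Omega_2$, it has a piece $V$ that is heavy at $t-1$.

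If $\varphi$ joins two blocks, then $\varphi|V$ joins the same blocks and has order at most $12f$. Those blocks conflict in phase $t$. This proves (b). ∎

## Appendix D. Proof of Theorem 5.1

The proof bounds the information in Lemma 3.1 by cutting the parse tree into $O(B)$ pieces, each meeting few blocks. Proposition 4.2 then controls each piece.

### D.1 A partition adapted to the blocks

Mark the first position of every block. Call a node a *fork* if the scopes of both its children contain a mark. There are exactly $B-1$ forks. Let $G$ consist of the root, the forks and their children.

For each $u$ that is the root or a child of a fork, let $w$ be the highest fork at or below $u$, and put $V=\sigma(u)\setminus\sigma(w)$. If there is no such fork, put $V=\sigma(u)$ and omit $w$. The nonempty sets among these form a partition $\mathcal V$ of $[n]$ into at most $2B-1$ pieces.

If $w$ exists, then $V$ contains no mark, so every block meeting $V$ is split by $\sigma(u)$ or $\sigma(w)$. Otherwise $V$ contains one mark, and all other blocks meeting it are split by $\sigma(u)$. In either case $V$ meets at most $4f$ blocks. If $d_b\ge1$ is the number of pieces meeting block $b$, then

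$$\sum_bd_b\le8fB.\tag{7}$$

For any possible value $\gamma$ of $G$, the events $\{G=\gamma\}$ and $\{\gamma\subset\mathcal T\}$ coincide. Indeed, a tree containing $\gamma$ contains its $B-1$ forks with their children, and it has no other forks. By Lemma C.1, given $G$, the substrings $X_V$ for $V\in\mathcal V$ are independent. Their laws are

$$\mu_V=\mathrm{Law}(X_V\mid u,w\in\mathcal T).$$

Let $G_b$ list the pairs $(u,w)$ whose pieces meet $b$. Encoding this list with a terminating symbol gives

$$H(G_b)\le2(\mathbb Ed_b+1)\log(s+1)\le4\,\mathbb Ed_b\,\log(s+1).\tag{8}$$

### D.2 One color in one phase

Fix a clock with $\max_i|\tau_i|\le T$, a phase $t$ and a color $c$. As required by (1), follow the algorithm along $X\sim P$.

Let $A$ be the set revealed before this stage, and let $\mathcal H=(A,X_A)$. The history $\mathcal H$ determines the coloring and does not depend on the offsets. Each possible event $\{\mathcal H=(A,x_A)\}$ equals $\{X_A=x_A\}$, because the choices made so far use only revealed values. Conditioning on $\mathcal H$ thus preserves the independence of the pieces given $G$.

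Put $Z_b=\{i\in b:\tau_i=t\}$ if $b$ has color $c$, and $Z_b=\emptyset$ otherwise. Given $\mathcal H$, the conditional law of $X_{Z_b}$ depends on $G$ only through $G_b$. Therefore

$$
\begin{aligned}
I(X_{Z_b};X_{Z_{-b}}\mid\mathcal H)
&\le I(X_{Z_b};G\mid\mathcal H)+I(X_{Z_b};X_{Z_{-b}}\mid\mathcal H,G)\\
&\le H(G_b)+\mathbb E\sum_{V\in\mathcal V:\,V\cap b\ne\emptyset}\iota_V ,
\end{aligned}\tag{9}
$$

where $\iota_V$ denotes $\iota(Z_b\cap V;\,Z_{-b}\cap V\mid A\cap V)$ computed under $\mu_V$ in place of $P$.

**On the event $\Omega_1\cap\Omega_2$.** We may assume that $b$ has color $c$, since otherwise $\iota_V=0$. The piece $V$ has at most $4f$ boundaries and meets at most $4f$ blocks. Any labeling that is zero outside $V$ and constant on each intersection of $V$ with a block is therefore a probe of order at most $8f$. In particular, the four sets appearing in $\iota_V$ belong to $\mathcal U$.

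For $U\subset V$ and $E=\{u,w\in\mathcal T\}$, Bayes' rule gives $\mu_V(X_U)=P(X_U)\Pr(E\mid X_U)/\Pr(E)$. The factors $\Pr(E)$ cancel in $\iota_V$. By $\Omega_1$,

$$\iota_V\le\iota(Z_b\cap V;\,Z_{-b}\cap V\mid A\cap V)+\Lambda .$$

Let $b_1,b_2,\dots$ be the other blocks of color $c$ that meet $V$. By the chain rule, the first term on the right is $\sum_jJ_t(\varphi_j)$, where $\varphi_j$ is zero outside $V$ and labels $V$ as follows:

- 1 on $b$, and 2 on $b_j$;
- 3 on $b_1,\dots,b_{j-1}$ and on blocks of color less than $c$;
- 4 elsewhere.

By Proposition 4.2(a) the coloring is proper, so $b$ and $b_j$ do not conflict. Proposition 4.2(b) now gives

$$\iota_V\le\Lambda+4f\Theta.\tag{10}$$

**On the complementary event.** We always have $\iota_V\le-\log\mu_V(X_V)$, and these upper bounds are nonnegative. So the sum in (9) is at most $Y=-\log P(X\mid G)$, which satisfies $\mathbb Ee^Y\le q^n$.

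Let $\tau$ now be random and unconditioned, and write $\beta=\Pr((\Omega_1\cap\Omega_2)^c)\le1/(nq)$. Jensen's inequality gives

$$\mathbb E\big[Y\mathbf 1_{(\Omega_1\cap\Omega_2)^c}\big]\le\beta\log(q^n/\beta)\le\frac{\log q}{q}+\frac{\log(nq)}{nq}<1.\tag{11}$$

### D.3 Summing the errors

By (5), conditioning on $\max_i|\tau_i|\le T$ increases the mean of a nonnegative quantity by at most a factor of 2. Combining (7)–(11), the mean of $\sum_bI(X_{Z_b};X_{Z_{-b}}\mid\mathcal H)$ over the algorithm's clock is at most

$$2\Big[8fB\big(4\log(s+1)+\Lambda+4f\Theta\big)+B\Big]=O(f^4\ell^2\lambda B).$$

There are $3f(2T+1)=O(f^2\lambda^2)$ pairs $(t,c)$. Apply Lemma 3.1 to each, conditionally on its history, and use $B\le2n/m$. By (1), the mean error is at most

$$C_0f^6\ell^2\lambda^3\,n/m^2$$

for a universal constant $C_0\ge1$. Choose $m=\lceil\sqrt{C_0}\,f^3\ell\lambda^{3/2}\sqrt{n/\varepsilon}\,\rceil$. If $m>n$, revealing one position per round already proves the theorem. Otherwise the mean error is at most $\varepsilon$, and every run uses at most

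$$3f(2T+1)(2m-1)=O\big(f^5\ell\lambda^{7/2}\sqrt{n/\varepsilon}\big)$$

rounds. Fixing a clock and offsets whose error is at most the mean gives the required deterministic rule. ∎
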